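# Edge critical exponents in three dimensions: exact solution in the spherical limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The edge critical exponents of the three-dimensional O($n$) model at the ordinary transition are determined for $n\to\infty$ and arbitrary opening angle $\theta$, without an expansion in $4-d$. The self-consistency problem of the wedge is shown to be equivalent to closed quantization conditions for the exponents. The scale-invariant fixed point, whose existence is assumed, has a unique spectrum, and every exponent decreases strictly with $\theta$. An exact sum rule is derived, as is the slope $d\beta_2/d\theta=-\pi/16$ at the flat surface. The results are compared with the $\epsilon$ expansion and with published data on Ising wedges.

## 1. Introduction

Critical exponents at the boundary of a magnet depend on its shape. Where two faces meet at an angle $\theta$, the edge magnetization vanishes at the ordinary transition as $(T_c-T)^{\beta_2}$, with a universal function $\beta_2(\theta)$ [1]. In two dimensions a conformal mapping yields this function. In three dimensions no such mapping exists.

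Pleimling [2] has reviewed the results for the Ising model. They consist of Monte Carlo estimates at four angles [3], high temperature series [4], and Cardy's expansion [1] in $\epsilon=4-d$,

$$\frac{\beta_2}{\nu}=\frac d2-1+\lambda-\frac{n+2}{n+8}\,\frac{5\lambda^2+1}{12\lambda}\,\epsilon+O(\epsilon^2),\qquad \lambda=\frac{\pi}{\theta}. \tag{1}$$

Later work on conformal field theory in a wedge [5–7] has treated free fields and perturbations around them. I know of no exact result for the angle dependence at an interacting three-dimensional fixed point.

The limit $n\to\infty$ is the natural place to look for one. Bray and Moore [8] solved it for a single flat surface. For two parallel surfaces the self-consistent potential has been computed numerically [9]. Rutkevich and Diehl [10] eliminated this potential in favour of scattering data and solved the semi-infinite system away from $T_c$. Their work is the closest in method to what follows.

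In this contribution, I derive exact equations for all edge exponents of the order parameter at $d=3$, $n=\infty$ and any $\theta$. Section 2 defines the model and Section 3 gives the quantization conditions. In Section 4 they are turned into integral equations, from which uniqueness, monotonicity and a sum rule follow. Section 5 contains explicit values and a comparison with the Ising model. The exact results concern $n=\infty$; the Ising values obtained from them are estimates.

## 2. Model with an edge

I use cylindrical coordinates $(r,\varphi,z)$ with $0<\varphi<\theta$. For $n\to\infty$ the spin correlation function $G$ is the Green function of $-\nabla^2+V$. At the critical fixed point, $V$ is determined by the condition that $G-1/(4\pi|{\bf r}-{\bf r}'|)$ vanish for ${\bf r}'\to{\bf r}$. At a distance $y$ from a flat ordinary surface, $V=-1/(4y^2)$ [8]. Distant boundaries give corrections of relative order $y^3$, since the leading O($n$)-invariant surface operator has dimension 3 [11].

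Scale invariance requires $V=U(\varphi)/r^2$. I call $U$ *admissible* if it is smooth in $(0,\theta)$, satisfies

$$U(\theta-\varphi)=U(\varphi),\qquad U=-\frac1{4\sin^2\varphi}+O(\varphi)\quad(\varphi\to0), \tag{2}$$

and if $H=-\partial_\varphi^2+U$ has positive eigenvalues $p_0^2<p_1^2<\dots$. The normalized eigenfunctions $\chi_m$ vanish like $\sqrt\varphi$ at the face. As usual in the scaling theory of edges, I assume that a fixed point of this form exists. No ansatz is made for $U$.

Separation of variables gives

$$G=\frac1{2\pi\sqrt{rr'}}\sum_m\chi_m(\varphi)\chi_m(\varphi')\,Q_{p_m-1/2}(\cosh\xi),\qquad \cosh\xi=1+\frac{(r-r')^2+(z-z')^2}{2rr'}, \tag{3}$$

where $Q$ is a Legendre function. The $m$th term decays along the edge as $|z-z'|^{-2x_m}$, with $x_m=\frac12+p_m$. As $\nu=1$, one has $\beta_2=x_0$.

Let $\mathcal G(\varphi,k)$ be the diagonal of the kernel of $(H+k^2)^{-1}$. The Mehler–Fock integrals

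$$Q_{p-1/2}(\cosh\xi)=\int_0^\infty\frac{k\tanh\pi k}{k^2+p^2}P_{ik-1/2}(\cosh\xi)\,dk,\qquad \int_0^\infty P_{ik-1/2}(\cosh\xi)\,dk=\frac1{2\sinh(\xi/2)}$$

bring the self-consistency condition to the form

$$\rho(\varphi)\equiv\int_0^\infty\left[k\tanh(\pi k)\,\mathcal G(\varphi,k)-\tfrac12\right]dk=0 . \tag{4}$$

Let $u\simeq\sqrt\varphi$ and $v\simeq-\sqrt\varphi\,[\ln(\varphi/2)+\gamma]$ be the solutions of $Hf=p^2f$ with this behaviour at $\varphi\to0$, where $\gamma$ is Euler's constant. They are entire in $p^2$, and $vu'-v'u=1$. The mirror image $\bar u(\varphi)=u(\theta-\varphi)$ defines two functions $D(p)$ and $M(p)$:

$$\bar u=D\,(v-Mu),\qquad \mathcal G=\frac{u\bar u}{D}=u\,(v-Mu)\quad\text{at }p=ik . \tag{5}$$

With $\psi$ the digamma function, I write

$$g(p)=\psi(\tfrac12+p),\qquad C=D\,(M-g),\qquad \tau(k)={\rm Im}\,g(ik)=\tfrac\pi2\tanh\pi k .$$

The flat surface $\theta=\pi$ is denoted by a superscript 0. It has $U^0=-1/(4\sin^2\varphi)$ and $\rho^0=0$ [8]. Here $u=\sqrt{\sin\varphi}\,P_{p-1/2}(\cos\varphi)$ and $v-gu=\sqrt{\sin\varphi}\,Q_{p-1/2}(\cos\varphi)$, so that

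$$D^0=\tfrac2\pi\cos\pi p,\qquad M^0=g-\tfrac\pi2\tan\pi p . \tag{6}$$

Three estimates hold for every admissible $U$. They follow because $H$ is, near each face, a bounded perturbation of the Bessel operator $-\partial_\varphi^2-1/(4\varphi^2)$.

First, for large $|p|$ with ${\rm Re}\,p>-\frac14$, the solutions $u$ and $v-gu$ approach $\sqrt\varphi J_0(p\varphi)$ and $-\frac\pi2\sqrt\varphi\,Y_0(p\varphi)$. Their Wronskians with $\bar u$ are $D$ and $C$. Hence

$$D=\tfrac2\pi\cos\theta p+o(e^{\theta|{\rm Im}\,p|}),\qquad C=-\sin\theta p+o(e^{\theta|{\rm Im}\,p|}). \tag{7}$$

Second, up to exponentially small terms, $M(ik)-M^0(ik)$ is the integral of $U-U^0=O(\varphi)$ against two solutions of size $\sqrt\varphi K_0(k\varphi)$. Thus

$$X(k)\equiv M(ik)-{\rm Re}\,g(ik)=O(k^{-3}). \tag{8}$$

Third, for small $\varphi$,

$$|\mathcal G-\mathcal G^0|\le\frac{{\rm const}\cdot\varphi}{(1+k^2)(1+k\varphi)} . \tag{9}$$

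For bounded $k$ this follows from (5). For large $k$ both functions lie, up to terms $O(\varphi e^{-{\rm const}\cdot k})$, between the values of $\varphi I_0(k\varphi)K_0(k\varphi)$ at $k^2\pm B$, where $B$ bounds the perturbation. One then uses $|x(I_0K_0)'(x)|\le{\rm const}/(1+x)$.

Finally, $U$ differs by a bounded function from $-\lambda^2/(4\sin^2\lambda\varphi)$, whose eigenvalues are $q_m^2$ with $q_m=\lambda(m+\frac12)$. So $p_m^2-q_m^2$ is bounded, and (7) fixes the Hadamard product,

$$D(p)=\frac2\pi\prod_{m\ge0}\frac{p_m^2-p^2}{q_m^2}. \tag{10}$$

## 3. Ordinary transition

The main result is the following. *An admissible potential is self-consistent if and only if its exponents $x_m=\frac12+p_m$ satisfy, for all $m\ge 0$,*

$$\boxed{\;\psi(x_m)=\lim_{\Lambda\to\infty}\Bigg[\ln\Lambda-2\sum_{\substack{j-m\ {\rm odd}\\ p_j<\Lambda}}\frac{c_j}{p_j^2-p_m^2}\Bigg],\qquad \frac1{c_j}=\frac{2}{\pi q_j^2}\prod_{l\ne j}\frac{|p_l^2-p_j^2|}{q_l^2}\;} \tag{11}$$

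The potential has dropped out, and the angle enters only through the $q_j$.

**Analytic form of (11).** At $p=p_j$ one has $\bar u=(-1)^ju$. Comparing (5) with the eigenfunction expansion of $\mathcal G$ gives the pole terms

$$M\simeq-\frac{c_j}{p_j^2-p^2},\qquad \frac1D\simeq\frac{(-1)^jc_j}{p_j^2-p^2},\qquad \frac1{c_j}=\int_0^\theta u^2d\varphi=\left|\frac{dD}{dp^2}\right| .$$

By (10), these are the $c_j$ of (11). The Bessel approximation gives $c_j=\lambda q_j+O(\ln j)$.

Hence $M_{\rm e}=M-1/D$ has poles only at even $j$, and $M_{\rm o}=M+1/D$ only at odd $j$. Both are $O(\ln|p|)$ on circles passing between the poles, and both equal $\ln k+o(1)$ at $p=ik$. Their partial fraction expansions are therefore

$$M_{\rm e,o}(p)=\lim_{\Lambda\to\infty}\Bigg[\ln\Lambda-2\sum_{\substack{j\ {\rm even,\,odd}\\ p_j<\Lambda}}\frac{c_j}{p_j^2-p^2}\Bigg].$$

So (11) says that each factor of

$$W(p)\equiv\frac1{D^2}-(M-g)^2=-(M_{\rm e}-g)(M_{\rm o}-g) \tag{12}$$

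vanishes at the poles of the other in the right half-plane. Equivalently, *$W$ is regular for ${\rm Re}\,p\ge0$.* For the flat surface, (6) gives $W^0=\pi^2/4$.

The proof compares the two functions

$$A(\varphi,p)=2\int_0^\infty\frac{k\tanh\pi k}{k^2+p^2}\,\mathcal G(\varphi,k)\,dk,\qquad F(\varphi,p)=(v-gu)^2+Wu^2=\frac{u^2+\bar u^2+2Cu\bar u}{D^2}. \tag{13}$$

The operator $\mathcal L_p=\partial_\varphi^3-4(U-p^2)\partial_\varphi-2U'$ has as its kernel the span of $u^2$, $uv$ and $v^2$. Its use for the diagonal resolvent goes back to Gel'fand and Dikii [12]. Since $\mathcal L_{ik}\mathcal G=0$, one has $\mathcal L_p\mathcal G=4(k^2+p^2)\mathcal G'$. Inside the interval the $\varphi$-derivatives of $\mathcal G$ are $O(k^{-3})$, so one may differentiate under the integral:

$$\mathcal L_pA=8\rho'(\varphi). \tag{14}$$

**Sufficiency.** Let $W$ be regular. Then $F$ is analytic for ${\rm Re}\,p\ge0$. By its second form and (7), it is $O(1/|p|)$ on half circles passing between the zeros of $D$.

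On the imaginary axis $M-g=X-i\tau$. Hence ${\rm Im}\,W=2\tau X$ and ${\rm Im}\,F=-2\tau\mathcal G$. Cauchy's formula in the variable $p^2$ now gives $F=A$.

Because $\mathcal L_pF=0$, Eq. (14) shows that $\rho$ is constant. By (9), $\rho-\rho^0=O(\varphi\ln\varphi)$ at the face, so the constant is zero. In particular, the argument shows that $A^0=F^0$.

**Necessity.** Let $\rho=0$. By (14), $A$ is a linear combination of $u^2$, $uv$ and $v^2$. Its coefficients can be read off from the terms $\varphi$, $\varphi\ln\varphi$ and $\varphi\ln^2\varphi$ at $\varphi\to0$.

By (5), $(\mathcal G-\mathcal G^0)/\varphi\to-X(k)$, and (9) allows this limit to be taken under the integral in $A-A^0$. With $A^0=F^0$ one finds $A=(v-gu)^2+\widetilde Wu^2$, where

$$\widetilde W(p)=\frac{\pi^2}4-2\int_0^\infty\frac{k\tanh\pi k}{k^2+p^2}\,X(k)\,dk . \tag{15}$$

Now insert $v-gu=\bar u/D+(M-g)u$. The function $A$ is symmetric under $\varphi\to\theta-\varphi$, so the coefficients of $u^2$ and $\bar u^2$ must agree:

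$$(M-g)^2+\widetilde W=1/D^2 .$$

Thus $W=\widetilde W$, which is regular for ${\rm Re}\,p>0$. On the imaginary axis $W$ is regular because $D>0$ there. This proves (11).

## 4. Integral equations

The conditions (11) can be expressed through a phase function, similar to the quasi-momentum of a periodic Schrödinger operator.

**Zeros of $W$.** On the imaginary axis $W=D^{-2}-(X-i\tau)^2=\pi^2/4+O(k^{-3})$. By (15), $W-\pi^2/4$ is the Cauchy integral of a square integrable density. The Phragmén–Lindelöf principle therefore extends this bound to the half-plane.

For $k\neq0$, $W(ik)$ is real only where $X=0$, and there it is positive. Hence it avoids $(-\infty,0]$. If $W(0)>0$, the argument principle excludes zeros with ${\rm Re}\,p>0$.

If $W(0)\le0$, then $|X(0)|\ge1/D(0)$, and ${\rm Im}\,W(ik)\simeq\pi^2X(0)k$ near the origin. A negative $X(0)$ would give the impossible winding number $-1$. (For $W(0)=0$ the contour passes to the right of the origin.) So $C(0)=D(0)X(0)\ge1$. There is then no zero if $W(0)=0$, and exactly one, real and simple, if $W(0)<0$.

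I call this zero $p_*$, and set $p_*=0$ if it is absent. It lies below $p_0$. Indeed, $M-g$ runs from $X(0)>0$ to $-\infty$ on $[0,p_0)$, and $W>0$ where $M-g$ vanishes.

**Phase function.** In the quadrant ${\rm Re}\,p>0$, ${\rm Im}\,p>0$, define $w=\sqrt W$ and $\Theta$ by

$$\cos\Theta=C,\qquad\sin\Theta=wD .$$

This is consistent because $C^2+WD^2=1$. Both functions are analytic in the quadrant and continuous up to its boundary. Inserting (7) into $e^{-i\Theta}=C-iwD$, the branches can be chosen such that

$$w=\tfrac\pi2+O(|p|^{-3}),\qquad\Theta=\theta p+\tfrac\pi2+o(1). \tag{16}$$

Write $\Theta(ik)=a(k)+ib(k)$. From ${\rm Im}\,C=-\tau D$ one gets $\sin a\,\sinh b=\tau D>0$. By continuity from $k=\infty$,

$$0<a<\pi,\qquad b>0,\qquad w(ik)=\tau\,(\coth b+i\cot a)\qquad(k>0). \tag{17}$$

On the real axis below $p_*$ one has $w=i|w|$ and $C>1$, so that $e^{i\Theta}=C-|w|D$ lies in $(0,1)$. As $0\le a(0)\le\pi$, both $w$ and $\Theta$ are positive imaginary there.

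Above $p_*$, $w$ is positive and $\Theta$ is real, starting from a value in $[0,\pi)$. It meets multiples of $\pi$ exactly at the zeros of $D$. It crosses them upwards, because the residues of $M=g+w\cot\Theta$ are positive. Therefore $\Theta>0$ above $p_*$, and

$$\Theta(p_m)=(m+1)\pi . \tag{18}$$

Let $R=\sqrt{p^2-p_*^2}$ and $\kappa=\sqrt{k^2+p_*^2}$. The ratios $\Theta/R$ and $w/R$ are real on the whole positive axis. Cauchy's formula in $p^2$ then gives

$$\Theta(p)=R\left[\theta+\frac2\pi\int_0^\infty\frac{k\,a}{\kappa\,(k^2+p^2)}\,dk\right],\qquad w(p)=\frac{2R}\pi\int_0^\infty\frac{k\,\tau\coth b}{\kappa\,(k^2+p^2)}\,dk . \tag{19}$$

At $p=ik$, Eqs. (17) and (19) form a closed system for $a$ and $b$. The absence of a $1/p$ term in $w$ adds the condition

$$p_*=\int_0^\infty\frac k\kappa\,(\tanh\pi k\,\coth b-1)\,dk .$$

For $\theta=\pi$ the solution is $a=\pi/2$, $b=\pi k$, $p_*=0$.

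**Uniqueness and monotonicity.** Take two solutions, with angles $\theta_1\ge\theta_2$, and set $Z=(w_1-w_2)(\Theta_1-\Theta_2)$. On the imaginary axis, (17) gives

$${\rm Im}\,Z=\tau\left[(\coth b_1-\coth b_2)(b_1-b_2)+(\cot a_1-\cot a_2)(a_1-a_2)\right]\le0 . \tag{20}$$

On the real axis $Z$ is real, except between $p_{*1}$ and $p_{*2}$. There one solution is positive and the other positive imaginary, so again ${\rm Im}\,Z\le0$. Since $Z=O(|p|^{-2})$ by (16),

$$Z(p)=\int\frac{d\mu(y)}{p^2-y},$$

where $\mu$ is a non-negative measure on $y\le\max(p_{*1}^2,p_{*2}^2)$.

If $\theta_1=\theta_2$, then $p^2Z\to0$, and so $\mu=0$. Equation (20) forces $a_1=a_2$ and $b_1=b_2$, hence $\Theta_1=\Theta_2$. *For a given angle there is at most one set of edge exponents.*

If $\theta_1>\theta_2$, then $\mu\ne0$, and $Z>0$ on the real axis above both branch points. There $\Theta_1-\Theta_2$ cannot vanish, and by (16) it is positive. This excludes $p_{*1}>p_{*2}$, which would make the difference negative at $p_{*1}$. With (18), *every exponent $x_m$ decreases strictly with $\theta$.*

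**Sum rule.** On the imaginary axis $D=\sin a\sinh b/\tau$, so

$$\tau\,d\ln D={\rm Im}(w\,d\Theta)-d\tau .$$

The form $w\,d\Theta=-dC/D$ is real on the real axis. Its integral from $0$ to $iK$ therefore has the same imaginary part as its integral over the arc from $K$ to $iK$. Choose $K$ between the zeros of $D$, so that $\Theta'$ is bounded on the arc by (7). Equation (16) then gives

$$\int_0^K\tanh(\pi k)\,d\ln D=\theta K-1+o(1).$$

With $\ln D(iK)=\theta K-\ln\pi+o(1)$ this becomes

$$\int_0^\infty(1-\tanh\pi k)\,d\ln D+\ln[\pi D(0)]=1 .$$

Inserting (10) and Binet's integral $\int_0^\infty k(1-\tanh\pi k)\,dk/(k^2+p^2)=\psi(\frac12+p)-\ln p$, I obtain for every angle

$$\sum_{m\ge0}\left[\psi(x_m)-\ln\frac{(m+\frac12)\pi}{\theta}\right]=\frac{1-\ln2}2 . \tag{21}$$

## 5. Edge and corner exponents

**Nearly flat surfaces.** The slope at $\theta=\pi$ can be derived independently of (11). Displace a flat surface outwards by a small amount $h({\bf x})$. The linear response of $V$ is its correlation function with the displacement operator, which conformal invariance fixes up to a factor [11]:

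$$\delta V({\bf x},y)=\frac1\pi\int\frac{y\,h({\bf x}')\,d^2x'}{\left(y^2+|{\bf x}-{\bf x}'|^2\right)^3}.$$

The factor $1/\pi$ follows from a rigid shift, for which $\delta V=h/(2y^3)$.

A wedge with $\theta=\pi+2\eta$ corresponds to $h=\eta|x_1|$. The integral gives $\delta U=\eta(1+\cos^2\varphi)/(4\sin^3\varphi)$. Measuring $\varphi$ from the displaced face, one has to first order

$$U=-\frac1{4\sin^2\varphi}+\eta\,\frac{(1-\cos\varphi)^2}{4\sin^3\varphi},\qquad 0<\varphi<\frac\pi2+\eta .$$

The ground state obeys a Neumann condition at the midplane, and its unperturbed form is $\chi_0^2=\frac12\sin\varphi$. The change of the potential and the shift of the midplane together give

$$\delta p_0^2=2\eta\left[\frac18\int_0^{\pi/2}\tan^2\frac\varphi2\,d\varphi-\frac14\right]=-\frac{\pi\eta}{8}.$$

Since $p_0=\frac12$ at $\theta=\pi$,

$$\beta_2=1-\frac\pi{16}(\theta-\pi)+\dots \tag{22}$$

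Equation (1), taken at $n=\infty$ and $\epsilon=1$, gives instead the slope $-2/(3\pi)$, which is 8% too large in magnitude.

The result extends to nearly flat corners. The first-order shift of a corner exponent is linear in $h$ and invariant under rotations about the normal. It therefore depends only on the solid angle $\Omega$. As a wedge has $\Omega=2\theta$,

$$\beta_3=1-\frac{\pi}{32}(\Omega-2\pi)+\dots$$

**General angles.** Equations (11) and (21) are easily truncated. I give all higher levels a common shift and treat the lowest one separately:

$$p_m^2=q_m^2+\lambda^2s\quad(m\ge1),\qquad p_0^2=q_0^2+\lambda^2(s+\delta).$$

With $N_j=j(j+1)$, the product (10) gives $c_j=\lambda q_jN_j/(N_j-\delta)$ for $j\ge1$. The condition (11) for $m=0$ becomes

$$\psi(\beta_2)=\ln\frac\pi\theta-\gamma-\sum_{j\ {\rm odd}}(2j+1)\left[\frac{N_j}{(N_j-\delta)^2}-\frac1{N_j}\right],\qquad\beta_2=\tfrac12+\lambda\sqrt{\tfrac14+s+\delta}. \tag{23}$$

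The sum equals $\pi^2\delta/6+O(\delta^2)$. Equations (21) and (23) determine $s$ and $\delta$. A cruder approximation sets $\delta=0$ and uses (21) alone. Table 1 lists both, evaluated from the series of the digamma function.

**Table 1.** Edge magnetization exponent $\beta_2(\theta)$ for $d=3$, $n=\infty$. RNG: Eq. (1) at $\epsilon=1$. T1: Eq. (21) with $\delta=0$. T2: Eqs. (21) and (23), with the parameters in the last two rows.

| | $\pi/4$ | $\pi/2$ | $3\pi/4$ | $\pi$ | $3\pi/2$ | $2\pi$ |
|---|---|---|---|---|---|---|
| RNG | 2.813 | 1.625 | 1.215 | 1 | 0.764 | 0.625 |
| T1 | 2.740 | 1.594 | 1.202 | 1 | 0.786 | 0.669 |
| T2 | 2.738 | 1.593 | 1.202 | 1 | 0.787 | 0.672 |
| $s$ | 0.0659 | 0.0513 | 0.0288 | 0 | −0.0711 | −0.1520 |
| $\delta$ | −0.0028 | −0.0025 | −0.0017 | 0 | 0.0070 | 0.0197 |

I have no rigorous bound on the truncation error, but two checks indicate that it is small. The two approximations differ by at most 0.003. Moreover, their slopes at $\theta=\pi$ are $-0.19698$ and $-0.19636$, against the independently derived value $-\pi/16=-0.19635$. For sharp wedges T2 gives $\beta_2\simeq1.77/\theta$.

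For $\theta<\pi$ the first-order expansion lies above these values. The same tendency was noticed in the Ising data [2]. At $n=\infty$ it cannot stem from the surface exponent, which Eq. (1) reproduces exactly.

**Ising model.** The following step is an approximation. To leading order in $\epsilon$, Eq. (1) makes the ratio

$$\mathcal R(\theta)=\frac{\beta+\nu\pi/\theta-\beta_2(\theta)}{\beta+\nu-\beta_1} \tag{24}$$

independent of $n$. Here $\beta$ and $\beta_1$ are the bulk and surface exponents. Suppose that $\mathcal R$ also depends only weakly on $n$ at $d=3$. One may then take it from Table 1, where $\beta=\frac12$ and $\nu=\beta_1=1$. The Ising values $\beta=0.326$, $\nu=0.630$ and $\beta_1=0.80$ lead to the last row of Table 2.

**Table 2.** Ising edge exponent $\beta_2(\theta)$. RNG: renormalization group. HTS: high temperature series. MC: Monte Carlo simulations. These three rows are quoted from [2].

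| | $\pi/4$ | $\pi/2$ | $3\pi/4$ | $\pi$ | $3\pi/2$ | $2\pi$ |
|---|---|---|---|---|---|---|
| RNG [1] | 2.48 | 1.39 | 1.02 | 0.84 | | |
| HTS [4] | 2.30 | 1.31 | 0.98 | 0.81 | | |
| MC [3] | 2.30(10) | 1.28(4) | 0.96(2) | 0.80(1) | | |
| Eq. (24) | 2.30 | 1.30 | 0.97 | input | 0.63 | 0.54 |

No edge data enter the estimate, and it agrees with all three Monte Carlo edge values within their errors. The ratio is not sensitive to the limit in which it is computed: its $\epsilon\to0$ form would give 2.32, 1.31 and 0.97 for the first three angles.

## 6. Conclusion

The angle dependence of edge exponents can be treated exactly at an interacting fixed point in three dimensions. For $n\to\infty$, self-consistency in a wedge is equivalent to the quantization conditions (11). The spectrum is unique, in accordance with the universality observed at the ordinary transition [2,3]. It decreases strictly with the opening angle and obeys the sum rule (21).

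I have not proved that an admissible solution exists at every angle. The tabulated values come from a truncation of the exact equations, and their transfer to the Ising model rests on the approximate independence of (24) of $n$. The Ising estimates for re-entrant edges could be tested by simulations.
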